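\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\fin}{\mathrm{Fin}}
\newcommand{\ED}{\mathcal{ED}_{\mathrm{fin}}}
\newcommand{\bS}{\mathbf{\Sigma}^0}
\newcommand{\bPi}{\mathbf{\Pi}^0}
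\newcommand{\bD}{\mathbf{\Delta}^0}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Hereditary counterexamples of least Borel class]{Hereditary counterexamples of least Borel class to the conjecture of Debs and Saint Raymond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A. Kwela found a $\mathbf{\Sigma}^0_6$ ideal of Borel separation rank $>2$ which contains no isomorphic copy of $\mathrm{Fin}^3$. We prove that for every $3\leq\alpha<\omega_1$ and every Borel ideal $\mathcal{J}$ of rank $>2$ there is a $\mathbf{\Sigma}^0_{1+\alpha}$ ideal of rank $\alpha$ none of whose restrictions to positive sets is Kat\v{e}tov above $\mathcal{J}$. The class does not depend on $\mathcal{J}$ and is the least possible additive class. Moreover, one ideal serves for a whole Borel family of ideals $\mathcal{J}$. The assumption on $\mathcal{J}$ cannot be weakened to $\mathcal{J}\not\leq_K\mathrm{Fin}^2$: we find an $F_\sigma$ ideal which has a copy in every analytic ideal of rank $\geq\alpha$, and which characterizes rank $\geq\alpha$ among the analytic ideals with no restriction Kat\v{e}tov above $\mathcal{ED}_{\mathrm{fin}}$.
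\end{abstract}

\maketitle

\section{Introduction}

By an \emph{ideal} on an infinite countable set $D$ we mean a family $\I\subseteq\cP(D)$ which contains the finite sets, does not contain $D$, and is stable under subsets and finite unions. Its \emph{dual filter} is $\I^\star=\{D\setminus A:\ A\in\I\}$. A set $X\subseteq D$ is \emph{positive} if $X\notin\I$, and then $\I|X=\I\cap\cP(X)$ is called a \emph{restriction} of $\I$. Descriptive properties of subsets of $\cP(D)$ refer to the topology of the Cantor space $2^D$.

A set $S$ \emph{separates} $A$ from $B$ if it contains $A$ and misses $B$. G. Debs and J. Saint Raymond \cite{Debs} attached to each analytic ideal $\I$ its \emph{Borel separation rank}, or briefly \emph{rank}:
$$\rk(\I)=\min\left\{\alpha<\omega_1:\ \text{some }\bS_{1+\alpha}\text{ set separates }\I\text{ from }\I^\star\right\}.$$
They proved that the $\I$-pointwise limits of sequences of continuous functions on $2^\omega$ are exactly the functions of Borel class $\rk(\I)$.

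We will use the following notions, where $\I$ and $\J$ are ideals:
\begin{itemize}
\item $\I$ is \emph{Kat\v{e}tov above} $\J$ ($\J\leq_K\I$) if some map $f:\bigcup\I\to\bigcup\J$ satisfies $f^{-1}[A]\in\I$ for all $A\in\J$;
\item $\I$ \emph{contains an isomorphic copy of} $\J$ ($\J\sqsubseteq\I$) if such an $f$ can be chosen bijective;
\item $\fin^1=\fin$ consists of the finite subsets of $\omega$, and $\fin^{n+1}$ consists of the sets $A\subseteq\omega\times\omega^n$ whose sections $A_{(k)}$ lie in $\fin^n$ for all but finitely many $k$;
\item $\ED$ consists of the sets $A\subseteq\Delta=\{(k,l)\in\omega^2:\ l\leq k\}$ with $\sup_k|A_{(k)}|<\infty$.
\end{itemize}
Since $A\mapsto f^{-1}[A]$ is continuous and preserves complements, $\J\leq_K\I$ implies $\rk(\J)\leq\rk(\I)$. Note also that $\I\leq_K\I|X$ for every positive $X$.

In \cite{Debs} one finds ideals $\fin_\alpha$ of rank $\alpha$, for $0<\alpha<\omega_1$, with $\fin_n=\fin^n$ for finite $n$, together with the following conjecture.

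\begin{conjecture}[{\cite[Conjecture 7.8]{Debs}}]
\label{conj}
An analytic ideal $\I$ has rank at least $\alpha$ exactly when $\fin_\alpha\sqsubseteq\I$.
\end{conjecture}

This holds for $\alpha\leq2$, by \cite[Theorem 7.5]{Debs} and by a theorem of M. Laczkovich and I. Rec\l aw \cite[Theorem 4]{Reclaw}. A. Kwela refuted it for $\alpha=\omega$ in \cite{IndLim} (see \cite{Pelayo} for a recent further example at that level). In \cite{Kwela}, the work closest to ours, he refuted it for $\alpha=3$ by means of a $\bS_6$ ideal of rank $>2$ which contains no isomorphic copy of $\fin^3$.

There are three natural ways of trying to repair the conjecture. One may replace $\fin_\alpha$ by another Borel ideal of rank $\alpha$, or by a family of such ideals. One may consider only ideals $\I$ of a fixed Borel class, and let the test ideal depend on that class. Finally, one may ask only that some restriction of $\I$ be Kat\v{e}tov above the test ideal, as in the dichotomies of M. Hru\v{s}\'ak \cite{Hrusak}. We show that the conjecture remains false when all three changes are made at once.

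Call $(\J_e)_{e\in P}$ a \emph{Borel family of ideals} if $P\subseteq2^\omega$, each $\J_e$ is an ideal on $\omega$, and $\{(e,A):\ e\in P,\ A\in\J_e\}$ is Borel. Every countable family of Borel ideals is of this kind, up to isomorphism. Our main result, Theorem \ref{main}, is the following:
\begin{quote}
\emph{For every $3\leq\alpha<\omega_1$ and every Borel family of ideals of rank $>2$ there is a $\bS_{1+\alpha}$ ideal of rank $\alpha$, no restriction of which is Kat\v{e}tov above a member of the family.}
\end{quote}
Thus, however complicated a Borel ideal of rank $>2$ may be, there is a $\bS_4$ ideal of rank $3$ which omits it on every positive set. It follows that for $\alpha\geq3$ and $\beta\geq1+\alpha$ there is no Kat\v{e}tov-minimal ideal among the $\bS_\beta$ ideals of rank $\alpha$ (Corollary \ref{minimal}).

The statement is sharp in several respects. An ideal of class $\bS_{1+\eta}$ or $\bPi_{1+\eta}$ has rank at most $\eta$, so the index $1+\alpha$ cannot be lowered. Ideals of rank $2$ cannot in general be admitted to the family, because Conjecture \ref{conj} holds for $\alpha=2$. Neither can analytic ideals (Proposition \ref{free}). One could still hope to omit every Borel ideal which is not Kat\v{e}tov below $\fin^2$. In Section \ref{unavoidable} we disprove this, already for $F_\sigma$ ideals. The same argument gives a true version of Conjecture \ref{conj}, with $F_\sigma$ test ideals, for the analytic ideals with no restriction Kat\v{e}tov above $\ED$ (Theorem \ref{test}).

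Our ideal lives on the countable set of continuous maps $2^\omega\to2$. It is generated by the sets of maps which differ from a fixed Borel function at a given point, together with the nowhere dense sets of a topology of uniform convergence on certain countable compact sets. These compact sets have large Cantor--Bendixson rank, which is what lets us omit a given $\J$. They also form a $\sigma$-compact family, which keeps the Borel class of the ideal independent of $\J$.

Three ingredients come from elsewhere. The use of sparse sets to witness membership in an analytic set by a closed condition is taken from J. Greb\'ik and Z. Vidny\'anszky \cite{GV}, and the ideal in Theorem \ref{test} is a variant of their tall $F_\sigma$ subideal of a tall analytic ideal. The recursion in Definition \ref{star} imitates the Schreier families \cite{AA}. The kernels in the proof of Lemma \ref{omit} are those of the Hurewicz-type theorem of A. Kechris, A. Louveau and W. H. Woodin \cite{KLW}.

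\section{The counterexample}

For a metrizable space $Z$, let $\cK(Z)$ be the space of its compact subsets with the Vietoris topology, in which $\emptyset$ is isolated. We will often use the fact that a projection along a compact factor is a closed map.

Fix $3\leq\alpha<\omega_1$. Let $(\eta_n)_{n\in\omega}$ list the ordinals $2\leq\eta<\alpha$, with repetitions allowed. Choose sets $H_n\subseteq2^\omega$ in $\bPi_{1+\eta_n}\setminus\bS_{1+\eta_n}$ and put:
$$H=\{0^\omega\}\cup\left\{0^n{}^\frown1^\frown x:\ n\in\omega,\ x\in H_n\right\}.$$
Then $H\in\bD_{1+\alpha}$, and $H\notin\bS_{1+\eta}$ for all $\eta<\alpha$. Let $Y=2^\omega\times2$ and let $G\subseteq Y$ be the graph of the characteristic function of $H$. The set $G$ is also $\bD_{1+\alpha}$.

For $y=(x,i)\in Y$ write $\bar y=(x,1-i)$. We regard $y$ also as the binary sequence $i^\frown x$, and define the clopen sets:
$$S_n(y)=\left\{y'\in Y:\ y'|n=y|n\text{ and }y'(n)\neq y(n)\right\}.$$
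They partition $Y\setminus\{y\}$.

Let $\Omega$ be the countable set of all continuous maps $c:2^\omega\to2$. We identify each $c$ with its graph, a clopen subset of $Y$. Put $E_y=\{c\in\Omega:\ y\notin c\}$, and let $\U_\alpha$ consist of the subsets of $\Omega$ covered by finitely many sets $E_y$ with $y\in G$. Every finite subset of $G$ is contained in some $c\in\Omega$, while $G$ itself is contained in none. Hence $\U_\alpha$ is an ideal. It is analytic, since $y\mapsto E_y$ is continuous.

\begin{lemma}
\label{lower}
If $\I$ is an analytic ideal and $\U_\alpha\leq_K\I$, then $\rk(\I)\geq\alpha$.
\end{lemma}

\begin{proof}
The continuous map $x\mapsto E_{(x,1)}=\Omega\setminus E_{(x,0)}$ sends $H$ into $\U_\alpha$ and $2^\omega\setminus H$ into $\U_\alpha^\star$. So $H$ is a continuous preimage of every set separating $\U_\alpha$ from $\U_\alpha^\star$. Thus $\rk(\I)\geq\rk(\U_\alpha)\geq\alpha$.
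\end{proof}

The counterexample will be an extension of $\U_\alpha$. To define it we need a supply of compact subsets of $Y$.

\begin{lemma}[cf. \cite{GV}]
\label{sparse}
There are a closed set $\Phi\subseteq Y\times\cP(\omega)$ containing $Y\times\{\emptyset\}$ and strictly increasing functions $z_y\in\omega^\omega$, for $y\in G$, such that for every finite or infinite $M=\{m_0<m_1<\ldots\}$:
\begin{itemize}
\item[(a)] if $(y,M)\in\Phi$ and $M$ is infinite, then $y\in G$;
\item[(b)] if $y\in G$ and $m_j\geq z_y(j)$ for all $j<|M|$, then $(y,M)\in\Phi$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a tree $T$ on $2\times\omega$ whose body projects onto $G$. Declare $(y,M)\in\Phi$ if for each finite $k\leq|M|$ there is $s\in\omega^k$ with $(y|k,s)\in T$ and $s(j)\leq m_j$ for all $j<k$. A failure of this requirement is determined by finitely many coordinates of $y$ and $M$, so $\Phi$ is closed. K\"onig's lemma gives (a). For (b), let $z_y$ be a strictly increasing majorant of some $z$ with $(y,z)\in[T]$.
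\end{proof}

Fix now a second ordinal $0<\gamma<\omega_1$. For each $\beta\leq\gamma$ fix finite sets $\beta[0]\subseteq\beta[1]\subseteq\ldots$ with union $\{\delta:\ \delta<\beta\}$.

\begin{definition}
\label{star}
By recursion on $\beta\leq\gamma$, a set $L\in\cK(Y)$ is a \emph{star of order $\beta$ with center $y$} if $y\in L$ and:
\begin{itemize}
\item for each $n$, the set $L\cap S_n(y)$ is either empty or a star, with some center, of some order $\delta\in\beta[n]$;
\item $\left(y,\{n:\ L\cap S_n(y)\neq\emptyset\}\right)\in\Phi$.
\end{itemize}
\end{definition}

The stars of order $0$ are the singletons. The order and the center of a star need not be unique.

\begin{lemma}
\label{stars}
Let $\beta\leq\gamma$.
\begin{itemize}
\item[(a)] The pairs $(L,y)$ such that $L$ is a star of order $\beta$ with center $y$ form a compact subset of $\cK(Y)\times Y$.
\item[(b)] A star of order $\beta$ is countable and its non-isolated points belong to $G$.
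\item[(c)] If $L$ is a star of order $\beta$ with center $y$ and $y'\in L\setminus\{y\}$, then there is a clopen $V\ni y'$ such that $L\cap V$ is a star of some order $<\beta$ with center $y'$.
\end{itemize}
\end{lemma}

\begin{proof}
We argue by induction on $\beta$.

(a) The maps $(L,y)\mapsto L\cap S_n(y)$ and $(L,y)\mapsto\{n:\ L\cap S_n(y)\neq\emptyset\}$ are continuous, and $\Phi$ is closed. By the induction hypothesis, the stars with order in the finite set $\beta[n]$ form a compact family. So Definition \ref{star} describes a closed set.

(b) The induction hypothesis applies to the nonempty sets $L\cap S_n(y)$, which are relatively clopen and cover $L\setminus\{y\}$. If the center $y$ is not isolated, then infinitely many of them are nonempty, so $y\in G$ by Lemma \ref{sparse}(a).

(c) The point $y'$ lies in some $L\cap S_n(y)$, a star of order $<\beta$. If $y'$ is the center of this star, take $V=S_n(y)$. Otherwise apply the induction hypothesis to this star and intersect the resulting neighborhood with $S_n(y)$.
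\end{proof}

A \emph{condition} is a compact set $p\subseteq Y$ which is the graph of a partial function and is covered by finitely many stars. Let $\bP$ be the set of conditions, and for $p\in\cK(Y)$ put:
$$[p]=\{c\in\Omega:\ p\subseteq c\}.$$
Disjoint compact subsets of $2^\omega$ are separated by a clopen set, so $[p]\neq\emptyset$ if and only if $p$ is a partial function. Two conditions $p,q$ are \emph{compatible} if there is no $y\in p$ with $\bar y\in q$. In that case $p\cup q$ is a condition. We record the following facts.
\begin{itemize}
\item Compatibility is an open relation.
\item The relation $A\cap[p]=\emptyset$ is closed in $\cP(\Omega)\times\cK(Y)$, because $\{p:\ p\subseteq c\}$ is clopen for each $c\in\Omega$.
\item Conditions are countable and their non-isolated points lie in $G$, by Lemma \ref{stars}(b).
\item We can write $\bP=\bigcup_k\bP_k$ with $\bP_0\subseteq\bP_1\subseteq\ldots$ compact. Indeed, for fixed $c\in\Omega$ and $\beta_1,\ldots,\beta_m\leq\gamma$, the compact sets $p\subseteq c$ covered by $m$ stars of these respective orders form a compact family, by Lemma \ref{stars}(a).
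\end{itemize}

Since $[p]\cap[q]=[p\cup q]$, the sets $[p]$ for $p\in\bP$ form a base of a topology on $\Omega$. The words \emph{dense} and \emph{nowhere dense}, applied to subsets of $\Omega$, refer to this topology. For $A\subseteq\Omega$ and $r\in\bP$, the set $A\cap[r]$ is nowhere dense if and only if:
\begin{equation}
\label{nwd}
\text{each condition }q\supseteq r\text{ is compatible with some }p\in\bP\text{ such that }A\cap[p]=\emptyset.
\end{equation}
Otherwise $A$ is dense in $[w]$ for some condition $w\supseteq r$.

\begin{definition}
A \emph{certificate} of $A\subseteq\Omega$ is a finite set $r\subseteq G$ such that $A\cap[r]$ is nowhere dense. The family $\I_{\alpha,\gamma}$ consists of all subsets of $\Omega$ which have a certificate.
\end{definition}

The union of certificates of $A$ and $B$ is a certificate of $A\cup B$. The set $\Omega$ has no certificate, and $\{y\}$ is a certificate of $E_y$ for $y\in G$. Therefore $\I_{\alpha,\gamma}$ is an ideal containing $\U_\alpha$.

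The next lemma says that a certificate can be read off a set by one of countably many continuous rules. We will use it both to compute the Borel class of $\I_{\alpha,\gamma}$ and to omit other ideals.

\begin{lemma}
\label{select}
There is a countable family $\cF$ of continuous maps from $G_\delta$ subsets of $\cP(\Omega)$ to $Y$ such that every $A\in\I_{\alpha,\gamma}$ has a certificate of the form $\{\varphi_i(A):\ i<m\}$, where $m\in\omega$ and $\varphi_i\in\cF$.
\end{lemma}

\begin{proof}
Consider the countably many tuples $\sigma=(k,c,V,\beta_1,\ldots,\beta_l)$, where $k\in\omega$, $c\in\Omega$, $V\subseteq Y$ is clopen and $\beta_1,\ldots,\beta_l\leq\gamma$. Let $R_\sigma$ be the set of all $(A,y)\in\cP(\Omega)\times V$ for which there are $p\in\bP_k$ and stars $L_1,\ldots,L_l$ of orders $\beta_1,\ldots,\beta_l$, all with center $y$, such that:
$$p\subseteq c,\qquad A\cap[p]=\emptyset,\qquad p\cap V\subseteq L_1\cup\ldots\cup L_l.$$
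The set $R_\sigma$ is compact, being a projection of a compact set. Put $\varphi_\sigma(A)=y$ whenever the section $(R_\sigma)_{(A)}$ equals $\{y\}$. The section is nonempty for a closed set of $A$, and has at least two points for an $F_\sigma$ set of $A$. So $\dom(\varphi_\sigma)$ is $G_\delta$. The graph of $\varphi_\sigma$ is closed in $\dom(\varphi_\sigma)\times Y$ and $Y$ is compact, so $\varphi_\sigma$ is continuous. Let $\cF$ be the family of all $\varphi_\sigma$.

Let $r$ be an inclusion-minimal certificate of $A$ and let $y\in r$. It suffices to find $\sigma$ with $\varphi_\sigma(A)=y$.

By minimality, $A$ is dense in $[w]$ for some condition $w\supseteq r\setminus\{y\}$. As $A\cap[r]$ is nowhere dense, $w$ is incompatible with $r$, so $\bar y\in w$. Since $\bar y\notin G$, the point $\bar y$ is isolated in $w$. Therefore $w'=(w\setminus\{\bar y\})\cup\{y\}$ is a condition containing $r$. By \eqref{nwd} there is a condition $p_0\supseteq w'$ with $A\cap[p_0]=\emptyset$. Fix $c\in[p_0]$ and consider the nonempty family:
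$$Q=\left\{p\in\bP:\ p\subseteq c\text{ and }A\cap[p]=\emptyset\right\}.$$
Each $p\in Q$ is incompatible with $w$, because $A$ is dense in $[w]$. It is compatible with $w\setminus\{\bar y\}$, because both lie in $c$. Hence \emph{every member of $Q$ contains $y$}.

For $p\in Q$, let $\rho(p)$ be the least $\beta$ such that, for some clopen $V\ni y$, the set $p\cap V$ is covered by finitely many stars with center $y$ and of orders $\leq\beta$. Such a $\beta\leq\gamma$ exists. Indeed, cover $p$ by finitely many stars, apply Lemma \ref{stars}(c) to those which contain $y$ but have another center, and shrink the neighborhood so that it misses those which do not contain $y$.

Choose $p\in Q$ for which $\beta=\rho(p)$ is least. This gives a tuple $\sigma=(k,c,V,\beta_1,\ldots,\beta_l)$ with $(A,y)\in R_\sigma$ and all $\beta_i\leq\beta$. Suppose that also $(A,y')\in R_\sigma$ for some $y'\neq y$, as witnessed by $p',L_1,\ldots,L_l$. Then $p'\in Q$, so $y\in p'\cap V\subseteq L_1\cup\ldots\cup L_l$. The stars $L_i$ have center $y'\neq y$. Applying Lemma \ref{stars}(c) to those of them which contain $y$, and shrinking $V$ so that it misses the others, we get $\rho(p')<\beta$. This contradicts the choice of $p$. Thus $\varphi_\sigma(A)=y$.
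\end{proof}

\begin{proposition}
\label{class}
Every restriction of $\I_{\alpha,\gamma}$ is a $\bS_{1+\alpha}$ ideal of rank $\alpha$.
\end{proposition}

\begin{proof}
Let $N$ be the set of all $(A,r)\in\cP(\Omega)\times\cK(Y)$ satisfying \eqref{nwd}. The sets $\{q\in\bP_k:\ q\supseteq r\}$ are compact and compatibility is open. So $(A,r)\in N$ if and only if for every $k$ there are $l,m\in\omega$ and $(p_i)_{i<m}\in(\bP_l)^m$ such that:
\begin{itemize}
\item $A\cap[p_i]=\emptyset$ for all $i<m$;
\item every $q\in\bP_k$ with $q\supseteq r$ is compatible with some $p_i$.
\end{itemize}
For fixed $k,l,m$, the first requirement is closed and the second is open in the compact metrizable space $\cP(\Omega)\times\cK(Y)\times(\bP_l)^m$. Together they define a $\sigma$-compact set, whose projection to $\cP(\Omega)\times\cK(Y)$ is $F_\sigma$. Hence $N\in\bPi_3$.

By Lemma \ref{select}, $\I_{\alpha,\gamma}$ is the union, over all finite sequences $(\varphi_i)_{i<m}$ in $\cF$, of the sets:
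$$\Big\{A\in\bigcap_{i<m}\dom(\varphi_i):\ \forall_{i<m}\ \varphi_i(A)\in G\ \text{ and }\ \left(A,\{\varphi_i(A):\ i<m\}\right)\in N\Big\}.$$
These sets are $\bS_{1+\alpha}$, since $G\in\bD_{1+\alpha}$ and $1+\alpha\geq4$. So $\I_{\alpha,\gamma}$ and all its restrictions are $\bS_{1+\alpha}$, and therefore have rank at most $\alpha$. They are Kat\v{e}tov above $\U_\alpha$, so Lemma \ref{lower} gives the other inequality.
\end{proof}

Next we explain how $\gamma$ is chosen. The rank of a well-founded tree is the rank of its root, and the empty tree has rank $0$.

\begin{definition}
\label{bounded}
An ideal $\J$ on $\omega$ is \emph{$\gamma$-bounded} if there are sets $B_s\subseteq\cP(\omega)$, for $s\in\omega^{<\omega}$, such that:
\begin{itemize}
\item $B_\emptyset=\J^\star$ and $B_s=\bigcup_nB_{s^\frown n}$ for all $s$;
\item for every $L\in\cK(\cP(\omega))$ with $\bigcup L\notin\J^\star$, the tree $T_L=\{s:\ L\cap\overline{B_s}\neq\emptyset\}$ is well-founded and has rank $<\gamma$.
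\end{itemize}
\end{definition}

\begin{lemma}
\label{bound}
For every Borel family of ideals $(\J_e)_{e\in P}$ there is $0<\gamma<\omega_1$ such that all $\J_e$ are $\gamma$-bounded.
\end{lemma}

\begin{proof}
We may assume $P\neq\emptyset$. Note that $P=\{e:\ \emptyset\in\J_e\}$ is Borel. Let $\pi$ be a continuous map of $\omega^\omega$ onto the Borel set $\{(e,a):\ e\in P,\ a\in\J_e^\star\}$, and let $C_s=\{\pi(z):\ z\supseteq s\}$. For $e\in P$ and $L\in\cK(\cP(\omega))$ consider the tree:
$$T(e,L)=\left\{s\in\omega^{<\omega}:\ (\{e\}\times L)\cap\overline{C_s}\neq\emptyset\right\}.$$
It depends on $(e,L)$ in a Borel way. If it has an infinite branch $z$, then $\pi(z)$ lies in the closed set $\{e\}\times L$, because the sets $\overline{C_{z|n}}$ shrink to $\pi(z)$. In that case $L$ meets $\J_e^\star$, so $\bigcup L\in\J_e^\star$.

The map $L\mapsto\bigcup L$ is continuous. Consequently, $\{T(e,L):\ e\in P,\ \bigcup L\notin\J_e^\star\}$ is an analytic set of well-founded trees. By the boundedness theorem \cite[Theorem 31.2]{Kechris}, their ranks are smaller than some $\gamma<\omega_1$. For a given $e$, the sets $B_s=(C_s)_{(e)}$ are as required, since $T_L\subseteq T(e,L)$.
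\end{proof}

\begin{lemma}
\label{omit}
If $\J$ is a $\gamma$-bounded analytic ideal of rank $>2$, then $\J\not\leq_K\I_{\alpha,\gamma}|X$ for every $X\notin\I_{\alpha,\gamma}$.
\end{lemma}

\begin{proof}
Let $(B_s)$ be as in Definition \ref{bounded}, and suppose that $f:X\to\omega$ witnesses $\J\leq_K\I_{\alpha,\gamma}|X$. We will construct a compact $L\subseteq\J$ such that $\bigcup L\notin\J^\star$, although $T_L$ does not have rank $<\gamma$.

Since $\Omega$ is countable, the interior of the closure of $X$ equals $\bigcup_{w\in\cW}[w]$ for some countable $\cW\subseteq\bP$. The set $X$ is dense in $[w]$ for each $w\in\cW$. As $X$ has no certificate, every finite subset of $G$ is compatible with some $w\in\cW$. The set:
$$C=\Big\{y\in Y:\ \bar y\in\bigcup\cW\Big\}$$
is countable. We consider sets $Z\subseteq\J$ with the following property:
\begin{itemize}
\item[($*$)] there are a finite $r_0\subseteq G$, $m\in\omega$ and continuous maps $\psi_i:Z\to G\setminus C$, for $i<m$, such that $r_0\cup\{\psi_i(a):\ i<m\}$ is a certificate of $f^{-1}[a]$ for every $a\in Z$.
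\end{itemize}
The ideal $\J$ is a countable union of such sets. Indeed, for each $a\in\J$ choose a finite sequence in $\cF$ giving a certificate of $f^{-1}[a]$. Then classify the sets $a$ according to this sequence, the positions at which its values lie in $C$, and the values at those positions.

Call a subset of $\J$ \emph{separated} if some $G_\delta$ set separates it from $\J^\star$. Subsets and finite unions of separated sets are separated. Since $\rk(\J)>2$, the ideal $\J$ is not a countable union of separated sets. So some $Z$ with property ($*$) is not separated. Fix such a $Z$, together with $r_0$ and $(\psi_i)_{i<m}$, for which $m$ is least. Then \emph{all fibers of the maps $\psi_i$ are separated}. Otherwise we could pass to a fiber, add the constant value to $r_0$ and decrease $m$.

Call a subset of $\cP(\omega)$ \emph{small} if it is covered by countably many closed sets disjoint from $Z$. Small sets form a $\sigma$-ideal, and $B_\emptyset=\J^\star$ is not small. Define the kernels:
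$$D_s=\left\{a\in\cP(\omega):\ V\cap B_s\text{ is not small for any open }V\ni a\right\}.$$
Each $D_s$ is a closed subset of $\overline{B_s}$, we have $D_{s^\frown n}\subseteq D_s$, and $B_s\setminus D_s$ is small. In particular, $D_\emptyset\neq\emptyset$.

\begin{claim}
\label{c1}
If a clopen set $V$ meets $D_s$ and $y_i\in Y$ for $i<m$, then there are $n\in\omega$ and $b\in V\cap Z\cap D_{s^\frown n}$ such that $\psi_i(b)\neq y_i$ for all $i<m$.
\end{claim}

\begin{proof}
Since $V\cap B_s$ is not small, there is $s'=s^\frown n$ such that $V\cap B_{s'}$ is not small. Then $V\cap B_{s'}\cap D_{s'}$ is not small either. Suppose that $V\cap Z\cap D_{s'}$ is separated, so that $\J^\star$ is covered by closed sets $F_j$, $j\in\omega$, disjoint from it. The closed sets $F_j\cap V\cap D_{s'}$ are then disjoint from $Z$ and cover $V\cap B_{s'}\cap D_{s'}$, which is impossible. Hence $V\cap Z\cap D_{s'}$ is not separated. So it is not contained in the separated set $\bigcup_{i<m}\psi_i^{-1}[\{y_i\}]$.
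\end{proof}

For $L\in\cK(Z)$ put $r(L)=r_0\cup\bigcup_{i<m}\psi_i[L]$. This is a compact subset of $G$ which depends continuously on $L$.

\begin{claim}
\label{c2}
There are open sets $\cO_n\subseteq\cK(Z)$, each containing all finite subsets of $Z$, with the following property: if $L\in\bigcap_n\cO_n$ and $r(L)$ is a condition, then $\bigcup L\notin\J^\star$.
\end{claim}

\begin{proof}
Write $\{q\in\bP:\ \exists_{w\in\cW}\ q\supseteq w\}=\bigcup_n\bQ_n$ with each $\bQ_n$ compact. Put $X_L=X\setminus f^{-1}[\bigcup L]$ and:
$$\cO_n=\left\{L\in\cK(Z):\ X_L\cap[q]\neq\emptyset\text{ for all }q\in\bQ_n\text{ with }q\supseteq r(L)\right\}.$$
The pairs $(L,q)\in\cK(Z)\times\bQ_n$ with $q\supseteq r(L)$ and $X_L\cap[q]=\emptyset$ form a closed set. Since $\bQ_n$ is compact, $\cO_n$ is open.

Suppose that $L$ is finite, $q\in\bQ_n$ and $q\supseteq r(L)$. Then $X$ is dense in $[q]$, while each of the finitely many sets $f^{-1}[a]\cap[q]$, for $a\in L$, is nowhere dense by ($*$). So $X_L\cap[q]\neq\emptyset$. This shows that $L\in\cO_n$.

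Now suppose that $L\in\bigcap_n\cO_n$ and $r(L)$ is a condition. Let $r\subseteq G$ be finite, and choose $w\in\cW$ compatible with $r\cup r_0$. The values of the maps $\psi_i$ lie in $G\setminus C$, so $q_0=w\cup r\cup r(L)$ is a condition. Every condition $q\supseteq q_0$ belongs to some $\bQ_n$, and hence $X_L\cap[q]\neq\emptyset$. Thus $X_L$ is dense in $[q_0]\subseteq[r]$, and $r$ is not a certificate of $X_L$. As $r$ was arbitrary, $f^{-1}[\omega\setminus\bigcup L]=X_L\notin\I_{\alpha,\gamma}$. Therefore $\omega\setminus\bigcup L\notin\J$.
\end{proof}

We turn to the construction of $L$. Define a tree $\Theta\subseteq\omega^{<\omega}$ and ordinals $\beta_t$, for $t\in\Theta$, as follows. Put $\beta_\emptyset=\gamma$. If $\beta_t=0$, then $t$ is terminal. Otherwise all $t^\frown j$ belong to $\Theta$, and $(\beta_{t^\frown j})_{j\in\omega}$ lists all ordinals below $\beta_t$, with repetitions allowed. The tree $\Theta$ is well-founded of rank $\gamma$. Enumerate it without repetitions as $(t_n)_{n\in\omega}$, in such a way that $t^\frown j$ comes after $t$ and after all $t^\frown j'$ with $j'<j$. Fix a compatible metric on $\cP(\omega)$.

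Following this enumeration, we choose sequences $s_t\in\omega^{<\omega}$, points $a_t\in Z\cap D_{s_t}$ and clopen sets $V_t\ni a_t$. Start with $s_\emptyset=\emptyset$, $V_\emptyset=\cP(\omega)$ and any $a_\emptyset\in Z\cap D_\emptyset$. Such a point exists by Claim \ref{c1}.

Suppose that the choices have been made for $t_0,\ldots,t_n$. The finite set $F_n=\{a_{t_0},\ldots,a_{t_n}\}$ belongs to $\cO_n$. Pick $0<\varepsilon_n\leq2^{-n}$, not exceeding any earlier $\varepsilon_l$, such that:
\begin{equation}
\label{eps}
\text{if }F_n\subseteq L\in\cK(Z)\text{ and }\operatorname{dist}(a,F_n)<\varepsilon_n\text{ for all }a\in L,\text{ then }L\in\cO_n.
\end{equation}
Write $t_{n+1}=u=t^\frown j$. We choose an immediate successor $s_u$ of $s_t$, a point $a_u\in Z\cap D_{s_u}$, a clopen set $V_u\ni a_u$ and integers $k(u,i)$, for $i<m$, so that:
\begin{itemize}
\item[(i)] $V_u\subseteq V_t$, and all points of $V_u$ are at distance $<\varepsilon_n$ from $a_t$;
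\item[(ii)] $\psi_i[Z\cap V_u]\subseteq S_{k(u,i)}(\psi_i(a_t))$;
\item[(iii)] $\beta_u\in\beta_t[k(u,i)]$, $k(u,i)\geq z_{\psi_i(a_t)}(j)$, and $k(u,i)>k(t^\frown j',i)$ for all $j'<j$.
\end{itemize}
To do so, apply Claim \ref{c1} to $s_t$, the points $y_i=\psi_i(a_t)$ and a small clopen neighborhood of $a_t$. This yields $s_u$ and $a_u$. Define $k(u,i)$ by $\psi_i(a_u)\in S_{k(u,i)}(y_i)$. Item (iii) only asks these integers to be large. By continuity of the maps $\psi_i$, it holds if the neighborhood was small enough. Using continuity again, we find $V_u$ satisfying (i) and (ii).

For $t\in\Theta$ let $L_t=\{a_u:\ t\subseteq u\in\Theta\}$, so that $L_t\subseteq Z\cap V_t$. We check by induction on $\beta_t$ that $L_t$ is compact and that each $\psi_i[L_t]$ is a star of order $\beta_t$ with center $\psi_i(a_t)$. This is clear for terminal $t$. Otherwise:
$$L_t=\{a_t\}\cup\bigcup_{j\in\omega}L_{t^\frown j}.$$
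By (i) the compact sets $L_{t^\frown j}$ converge to $\{a_t\}$, so $L_t$ is compact. By (ii) and (iii), the set $\psi_i[L_t]\cap S_k(\psi_i(a_t))$ equals $\psi_i[L_{t^\frown j}]$ if $k=k(t^\frown j,i)$, and is empty if $k$ is not of this form. Both requirements of Definition \ref{star} now follow from (iii), the induction hypothesis and Lemma \ref{sparse}(b).

Put $L=L_\emptyset$. The compact set $r(L)\subseteq G$ is a finite union of stars, so it is a condition. We show that $L\in\cO_n$ for every $n$. If $u\in\Theta\setminus\{t_0,\ldots,t_n\}$, let $t_{l+1}$ be its shortest initial segment outside $\{t_0,\ldots,t_n\}$. Then $l\geq n$, the immediate predecessor of $t_{l+1}$ is among $t_0,\ldots,t_n$, and $a_u\in V_{t_{l+1}}$. By (i) we get $\operatorname{dist}(a_u,F_n)<\varepsilon_l\leq\varepsilon_n$. So \eqref{eps} applies.

By Claim \ref{c2}, $\bigcup L\notin\J^\star$. Hence $T_L$ is well-founded of rank $<\gamma$. On the other hand, $a_t\in L\cap D_{s_t}\subseteq L\cap\overline{B_{s_t}}$ for all $t\in\Theta$. So $t\mapsto s_t$ maps $\Theta$ into $T_L$ and preserves proper extension. Thus the rank of $T_L$ is at least $\gamma$, a contradiction.
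\end{proof}

\begin{theorem}
\label{main}
Let $3\leq\alpha<\omega_1$ and let $(\J_e)_{e\in P}$ be a Borel family of ideals of rank $>2$. There is a $\bS_{1+\alpha}$ ideal $\I$ such that for every $X\notin\I$:
$$\rk(\I|X)=\alpha\qquad\text{and}\qquad\forall_{e\in P}\ \J_e\not\leq_K\I|X.$$
In particular, for every Borel ideal $\J$ of rank $>2$ there is a $\bS_4$ ideal of rank $3$, no restriction of which contains an isomorphic copy of $\J$.
\end{theorem}

\begin{proof}
Take $\gamma$ from Lemma \ref{bound}, put $\I=\I_{\alpha,\gamma}$, and apply Proposition \ref{class} and Lemma \ref{omit}.
\end{proof}

\section{The unavoidable ideals}
\label{unavoidable}

In this section we examine the assumptions on the ideals $\J_e$ in Theorem \ref{main}. We keep $3\leq\alpha<\omega_1$ and the notation of the previous section.

We need the following theorem of A. Louveau and J. Saint Raymond \cite{LSR} (see also \cite[Section 28.E]{Kechris}). Let $3\leq\xi<\omega_1$, let $A_0,A_1\subseteq2^\omega$ be disjoint analytic sets, and let $B\subseteq2^\omega$ be $\bPi_\xi$. If no $\bS_\xi$ set separates $A_0$ from $A_1$, then some continuous $g:2^\omega\to2^\omega$ maps $B$ into $A_0$ and $2^\omega\setminus B$ into $A_1$.

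The next proposition is essentially a reformulation of the description of $\I$-pointwise limits in \cite{Debs}. It shows that the analytic ideal $\U_\alpha$, whose rank is $>2$, cannot be omitted.

\begin{proposition}
\label{free}
An analytic ideal $\I$ has rank at least $\alpha$ if and only if $\U_\alpha\leq_K\I$.
\end{proposition}

\begin{proof}
One implication is Lemma \ref{lower}. Suppose that $\I$ is an ideal on $\omega$ and $\rk(\I)\geq\alpha$. For each $n$ there is a continuous $g_n:2^\omega\to\cP(\omega)$ which maps $H_n$ into $\I$ and its complement into $\I^\star$. Put $g(0^\omega)=\emptyset$ and $g(0^n{}^\frown1^\frown x)=g_n(x)\setminus\{0,\ldots,n\}$. Then $g$ is continuous, and it maps $H$ into $\I$ and $2^\omega\setminus H$ into $\I^\star$.

Let $f(k)\in\Omega$ be the characteristic function of the clopen set $\{x:\ k\notin g(x)\}$. We have $f^{-1}[E_{(x,1)}]=g(x)$ and $f^{-1}[E_{(x,0)}]=\omega\setminus g(x)$. Hence $f^{-1}[E_y]\in\I$ for all $y\in G$.
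\end{proof}

\begin{corollary}
\label{minimal}
If $3\leq\alpha<\omega_1$ and $1+\alpha\leq\beta<\omega_1$, then the Kat\v{e}tov preorder on the $\bS_\beta$ ideals of rank $\alpha$ has no minimal element.
\end{corollary}

\begin{proof}
Given such an ideal $\J$, let $\I$ be provided by Theorem \ref{main}. On the disjoint union of their domains consider the $\bS_\beta$ ideal $\J'=\{A\cup B:\ A\in\I,\ B\in\J\}$. Both $\I$ and $\J$ are restrictions of $\J'$. Hence $\J'\leq_K\J$, and $\J\not\leq_K\J'$ because $\J\not\leq_K\I$. By Proposition \ref{free}, both $\I$ and $\J$ are Kat\v{e}tov above $\U_\alpha$. The union of two witnessing maps shows that so is $\J'$. Thus $\rk(\J')=\alpha$.
\end{proof}

Let $\mathfrak{C}$ be the class of analytic ideals with no restriction Kat\v{e}tov above $\ED$.

\begin{lemma}
\label{powers}
$\fin^n\in\mathfrak{C}$ for all $n\geq1$.
\end{lemma}

\begin{proof}
We show by induction on $n$ that for every $X\notin\fin^n$ and $f:X\to\Delta$ one of the following holds:
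\begin{itemize}
\item[(a)] some fiber of $f$ is positive;
\item[(b)] there is a countable family $\mathcal{X}$ of infinite subsets of $\Delta$ such that $f^{-1}[B]$ is positive whenever $B$ has infinite intersection with every member of $\mathcal{X}$.
\end{itemize}
For $n=1$, if (a) fails then $\mathcal{X}=\{f[X]\}$ works. For the inductive step, apply the hypothesis to the maps $f(k,\cdot)$ on the infinitely many positive sections $X_{(k)}$. If (b) holds for infinitely many $k$, take the union of the corresponding families. Otherwise, for infinitely many $k$ the map $f(k,\cdot)$ takes some value $v_k$ on a positive set. If one value occurs as $v_k$ infinitely often, we get (a). If not, we get (b) with the set of all $v_k$ as the only member of $\mathcal{X}$.

In case (b), a recursive choice of points from distinct columns gives a set $B\in\ED$ having infinite intersection with every member of $\mathcal{X}$. So in both cases some member of $\ED$ has positive preimage.
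\end{proof}

\begin{theorem}
\label{test}
For every $3\leq\alpha<\omega_1$ there is an $F_\sigma$ ideal $\T_\alpha$ such that:
\begin{itemize}
\item[(a)] every analytic ideal of rank at least $\alpha$ contains an isomorphic copy of $\T_\alpha$;
\item[(b)] for every $\I\in\mathfrak{C}$ we have $\rk(\I)\geq\alpha\iff\T_\alpha\sqsubseteq\I\iff\T_\alpha\leq_K\I$;
\item[(c)] $\T_\alpha\not\leq_K\fin^n$ for every finite $1\leq n<\alpha$.
\end{itemize}
In particular, the assumption $\rk(\J_e)>2$ in Theorem \ref{main} cannot be replaced by $\J_e\not\leq_K\fin^2$.
\end{theorem}

\begin{proof}
Identify $\Omega$ with $\omega$ by a fixed bijection. The family:
$$\mathcal{M}=\left\{M\subseteq\omega:\ \exists_{y\in Y}\ (y,M)\in\Phi\text{ and }M\subseteq E_y\right\}$$
is compact, and $\mathcal{M}\subseteq\U_\alpha$ by Lemma \ref{sparse}(a). Together with the finite sets it generates an $F_\sigma$ ideal $\T\subseteq\U_\alpha$. Let $\T_\alpha$ consist of the subsets of $\omega^2$ whose projection to the first coordinate belongs to $\T$. This ideal is $F_\sigma$, being the downward closure of the $\sigma$-compact family $\{A\times\omega:\ A\in\T\}$. The projection witnesses $\T\leq_K\T_\alpha$.

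(a) Let $\I$ be an analytic ideal on $\omega$ of rank at least $\alpha$. By Proposition \ref{free}, some $f$ witnesses $\T\leq_K\I$. Since $\I\neq\fin$, there is an infinite $A\in\I$. The injection $k\mapsto(f(k),k)$, defined on $\omega\setminus A$, has coinfinite range. Any extension of it to a bijection $\omega\to\omega^2$ witnesses $\T_\alpha\sqsubseteq\I$.

(b) In view of (a), it is enough to show that an analytic ideal $\I$ with $\rk(\I)<\alpha$ and $\T_\alpha\leq_K\I$ is not in $\mathfrak{C}$. Let $f$ witness $\T\leq_K\I$. By Lemma \ref{lower}, there is $y\in G$ such that $X=f^{-1}[E_y]\notin\I$. Take an injection $h:\omega\to\Delta$ which maps each interval $[z_y(j),z_y(j+1))$ into a single column.

If $B\in\ED$, then $E_y\cap h^{-1}[B]$ is the union of a finite set and finitely many sets $M\subseteq E_y\setminus[0,z_y(0))$ having at most one point in each of these intervals. Every such $M$ belongs to $\mathcal{M}$, by Lemma \ref{sparse}(b). So $E_y\cap h^{-1}[B]\in\T$, and its preimage $X\cap(h\circ f)^{-1}[B]$ belongs to $\I$. This shows that $\ED\leq_K\I|X$.

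(c) This follows from (b) and Lemma \ref{powers}, as $\rk(\fin^n)=n$.
\end{proof}

We have not determined exactly which Borel ideals of rank at most $2$ can be omitted. In particular, we do not know whether for a fixed $\beta\geq1+\alpha$ there is a Borel ideal $\J$ such that $\J\leq_K\I$ is equivalent to $\rk(\I)\geq\alpha$ for all $\bS_\beta$ ideals $\I$. By Theorem \ref{main}, such a $\J$ would have rank at most $2$, and so it could not itself be $\bS_\beta$.

\end{document}
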